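\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb,times,url}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\SSS}{\mathfrak{S}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\e}{\varepsilon}
\newcommand{\wh}{\widetilde{h}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{Distinct exponents of factorials and gaps between primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Erd\H{o}s (1982) conjectured that the number $h(n!)$ of distinct exponents in the prime factorization of $n!$ is asymptotic to $c(n/\log n)^{1/2}$. We prove this under the sole assumption that consecutive normalized prime gaps have limiting joint distributions, whatever these may be. Under a uniform Hardy--Littlewood conjecture we show that
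$$
h(n!)=\left(\frac{2\pi n}{\log n}\right)^{1/2}\left(1+\frac{\gamma+\log 2\pi-1}{2\log n}+o\big((\log n)^{-3/2}\big)\right),
$$
and that the next term is governed by the zeros of the Riemann zeta function. Under this hypothesis, the second term given by Cram\'er's model has the wrong sign and the wrong order. Unconditionally, we approximate $h(n!)$ by a sum over prime gaps, with error $n^{1/4+o(1)}$ in mean square.
\end{abstract}

\maketitle

\section{Introduction}

Let $h(n)$ denote the number of different exponents that occur in the prime factorization of $n$. Erd\H{o}s \cite{Erd82} proved that $h(n!)$ has order $(n/\log n)^{1/2}$ and conjectured that
\begin{equation}\label{1.1}
h(n!)\sim c\left(\frac{n}{\log n}\right)^{1/2}
\end{equation}
for some constant $c>0$. This is Problem \#912 in \cite{Bloom}. For an infinite set $\A\subseteq\N$, let $h_{\A}(n!)$ be the number of $k\geq1$ for which the interval
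$$
I_k=\left(\frac{n}{k+1},\frac nk\right]
$$
meets $\A$. When $\A$ is the set of primes, this is exactly $h(n!)$ (see Lemma \ref{lem2.1}). The intervals that matter are about as long as the average gap between primes.

Tao (see the comments at \cite{Bloom}) replaced the primes by Cram\'er's random set $\mathcal C$ and obtained the prediction $c=\sqrt{2\pi}=2.5066\ldots$. Gabdullin and Iudelevich \cite{GI} refined this to the almost sure formula
\begin{equation}\label{1.2}
h_{\mathcal C}(n!)=\left(\frac{2\pi n}{\log n}\right)^{1/2}\left(1-\frac{\log\log n}{2\log n}+\frac{1+\gamma+\log8+o(1)}{2\log n}\right).
\end{equation}
They also reported that $h(n!)/(n/\log n)^{1/2}=2.57\ldots$ at $n=10^{15}$. Since the second term in \eqref{1.2} is negative, they questioned whether Cram\'er's model is reliable here, and asked what finer models would give.

These results concern random sets. As far as we know, \eqref{1.1} has not been deduced from any standard conjecture on the primes. Such conjectures describe a short interval in a random position, whereas $h(n!)$ depends on one fixed family of intervals, and the primes might be correlated with its endpoints. Our first result shows that there is no such correlation as soon as the gap statistics converge.

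Let $p_1<p_2<\ldots$ be the primes and let $g_i=(p_{i+1}-p_i)/\log p_i$. We say that the gaps \emph{have limiting joint distributions} if there are random variables $G_1,G_2,\ldots$ such that
\begin{equation}\label{1.3}
\lim_{x\to\infty}\frac1{\pi(x)}\sum_{p_i\leq x}f(g_i,\ldots,g_{i+r-1})=\E f(G_1,\ldots,G_r)
\end{equation}
for every $r\geq1$ and every bounded continuous $f$. For a finite set $\D$ of integers, put
$$
\SSS(\D)=\prod_p\left(1-\frac{|\D\bmod p|}{p}\right)\left(1-\frac1p\right)^{-|\D|}.
$$
The Hardy--Littlewood conjecture, in the form used by Gallagher \cite{Gal}, states that for fixed $k$ and $\lambda$,
\begin{equation}\label{1.4}
\#\{m\leq x: m+d\text{ is prime for all }d\in\D\}=(\SSS(\D)+o(1))\frac{x}{\log^kx}
\end{equation}
uniformly over $k$-element sets $\D\subseteq[0,\lambda\log x]$.

\begin{theorem}\label{th1.1}
If the gaps between primes have limiting joint distributions, then Erd\H{o}s' conjecture \eqref{1.1} holds, with $c=2\sqrt2\,\E\sqrt{G_1}>0$.

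In particular, \eqref{1.4} implies \eqref{1.1} with $c=\sqrt{2\pi}$. It also implies that, for each fixed $m\geq1$, the proportion of the distinct exponents of $n!$ that occur at least $m$ times tends to $\binom{2m-2}{m-1}4^{1-m}$.
\end{theorem}

No integers $n$ are excluded, and the first assertion requires no independence of the $G_r$. The idea is that the mesh of the intervals $I_k$ drifts continuously while the gap statistics stay the same, so that the two cannot remain in phase.

For the lower order terms we need some uniformity. We say that $\A\subseteq\N$ satisfies the \emph{uniform Hardy--Littlewood hypothesis} if
\begin{equation}\label{1.5}
\#\{m\leq x: m+\D\subseteq\A\}=\SSS(\D)\int_2^x\frac{dt}{\log^{|\D|}t}+O\left(x\exp\big(-(\log\log x)^4\big)\right)
\end{equation}
uniformly for $\D\subseteq[0,(\log x)^{20}]$ with $|\D|\leq(\log\log x)^3$. This resembles Kuperberg's conjecture \cite[Conjecture 1.3]{Kup}, which Tao \cite{Tao} applied to another problem of Erd\H{o}s. Our error term is weaker and our range of shifts is longer.

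\begin{theorem}\label{th1.2}
Suppose that $\A$ satisfies \eqref{1.5}. Then
$$
h_{\A}(n!)=\left(\frac{2\pi n}{\log n}\right)^{1/2}\left(1+\frac{\gamma+\log2\pi-1}{2\log n}+\frac{Z(\log n)}{(\log n)^{3/2}}+O\left(\frac{(\log\log n)^{O(1)}}{\log^2n}\right)\right),
$$
where $Z$ is the explicit function \eqref{3.14}, which does not depend on $\A$. As $y\to\infty$, we have $Z(y)=o(1)$ and $Z(y)=\Omega(y^{-1/4})$. On the Riemann Hypothesis, $Z(y)\ll_{\e}y^{-1/4+\e}$.
\end{theorem}

Applied to the primes, this gives a conditional answer to the question in \cite{GI}. The term of order $\log\log n/\log n$ in \eqref{1.2} is cancelled exactly by the singular series, and the true second term is positive. At $n=10^{15}$, the first two terms give the ratio $2.558$, against $2.511$ from \eqref{1.2} and the computed value $2.57\ldots$.

Theorem \ref{th1.2} also applies, with no hypothesis, to the random sieve model $\mathcal R$ of Banks, Ford and Tao. By \cite[Theorem 1.3]{BFT}, this set almost surely satisfies \eqref{1.5} for admissible $\D$, even with error $O(x^{1/2+\e})$. For inadmissible $\D$, the left side of \eqref{1.5} is $(\log\log x)^{O(1)}$ by the construction of $\mathcal R$. So the formula above holds for $h_{\mathcal R}(n!)$ with probability $1$.

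The closest earlier result on the primes is due to Freiberg \cite{Fr26}. Under a similar hypothesis, he found the first correction to Gallagher's Poisson law, on average over all intervals of a given length. Like him, we use a finite random sieve, as in \cite{BFT,Tao}, together with the mean value of the singular series from \cite{MS}. We need a smaller error term, which comes from moment bounds for reduced residues \cite{MV,BK}, and we must pass from average intervals to the particular intervals $I_k$. The influence of the zeros of $\zeta$ on averages of the singular series was studied by Goldston and Suriajaya \cite{GS}; see also \cite{LOS}.

We do not prove \eqref{1.1} unconditionally. Our last result identifies what it would require. Write $p'$ for the prime following $p$, and put
$$
\wh(n)=\sum_p\min\left\{1,\frac np-\frac n{p'}\right\}.
$$

\begin{theorem}\label{th1.3}
Unconditionally, for $N\geq2$,
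\begin{equation}\label{1.6}
\sum_{n\leq N}\big(h(n!)-\wh(n)\big)^2\ll N^{3/2}(\log N)^{7/2}.
\end{equation}
For each $c>0$, the following are equivalent:
\begin{itemize}
\item[(i)] \eqref{1.1} holds along a set of integers of density $1$;
\item[(ii)] \eqref{1.1} holds outside a set with $O(N^{1/2}\log^6N)$ elements up to $N$;
\item[(iii)] $\#\{p: pp'\leq y(p'-p)\}\sim\frac c2(y/\log y)^{1/2}$ as $y\to\infty$.
\end{itemize}
Each of them implies that $\sum_{p\leq x}(p'-p)^{1/2}/p\sim c\left(\frac12\log x\right)^{1/2}$.
\end{theorem}

We know of no proof of an asymptotic formula for the last sum, even on the Riemann Hypothesis.

\medskip

\textbf{Notation.} The letters $p$ and $q$ denote primes, and $\gamma$ is Euler's constant. We write $e(t)=e^{2\pi it}$, $\{t\}$ for the fractional part of $t$, and $\1(E)$ for the indicator of $E$. For $a\in\A$, we let $a'$ be the next element of $\A$ and put $w_a=1/a-1/a'$. We abbreviate $\SSS(\{0,d\})$ to $\SSS(d)$, and $\int_{(\sigma)}$ denotes integration along $\Re s=\sigma$. The letter $C$ stands for a positive absolute constant, which may change from line to line. Implied constants may depend on the constant in \eqref{1.5}.

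\section{Proof of Theorem \ref{th1.1}}\label{sec2}

The identity in the following lemma is due to Heyman and Miraj \cite{HM}. We include the short proof.

\begin{lem}\label{lem2.1}
Two primes $p<q\leq n$ have the same exponent in $n!$ if and only if $\lfloor n/p\rfloor=\lfloor n/q\rfloor$. In particular, $h(n!)$ is the number of intervals $I_k$ that contain a prime.
\end{lem}

\begin{proof}
The exponent of $p$ is $\sum_{j\geq1}\lfloor n/p^j\rfloor$, and each term is non-increasing in $p$. So the exponents differ if $\lfloor n/p\rfloor>\lfloor n/q\rfloor$. If both quotients equal $k$, then $k(p+1)\leq n<(k+1)p$. Hence $k<p$ and $n<p^2$, and both exponents equal $k$.
\end{proof}

Assume \eqref{1.3}, and put $S_0=0$ and $S_r=G_1+\ldots+G_r$. The sequence $(G_r)$ is stationary, and $\E G_1\leq1$ by the prime number theorem and Fatou's lemma. The upper bound sieve gives $\#\{p\leq x: p+d\text{ prime}\}\ll (d/\phi(d))x/\log^2x$. Summing over $d$, we get
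\begin{equation}\label{2.1}
\#\{(p,q): p\leq x,\ p<q\leq p+K\log x\}\ll K\pi(x)
\end{equation}
for every $K>0$, with an absolute implied constant. For large $x$, an index $i$ with $p_i\leq x$ and $g_i+\ldots+g_{i+r-1}<K$ produces $r$ such pairs, with $2K$ in place of $K$. Therefore
\begin{equation}\label{2.2}
\P(S_r<K)\ll K/r.
\end{equation}
In particular, $G_1>0$ almost surely.

Let
$$
X=\left(\tfrac12n\log n\right)^{1/2},\qquad Y=\frac nX=\left(\frac{2n}{\log n}\right)^{1/2},\qquad t_i=\frac{p_i}{X}.
$$
Then $\pi(tX)\sim tY$ for each fixed $t>0$. For fixed $r$ and $0<a<b$, we have
\begin{equation}\label{2.3}
\frac n{p_i}-\frac n{p_{i+r}}=(1+o(1))\frac{g_i+\ldots+g_{i+r-1}}{t_i^2}
\end{equation}
uniformly for $a<t_i\leq b$.

\begin{lem}\label{lem2.2}
Fix $m\geq1$ and $0<a<b$. Give mass $1/Y$ to each of the points
$$
\Big(t_i,\ (g_i,\ldots,g_{i+m-1}),\ n/p_i\bmod1\Big),\qquad a<t_i\leq b.
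$$
As $n\to\infty$, the resulting measure converges weakly to the product of Lebesgue measure on $[a,b]$, the law of $(G_1,\ldots,G_m)$, and the uniform measure on $\mathbb R/\mathbb Z$.
\end{lem}

\begin{proof}
Without the last coordinate, the assertion holds for all $m$, by \eqref{1.3} applied at $x=tX$ for each $t\in[a,b]$. By Weyl's criterion, it remains to prove that
$$
\Sigma:=\frac1Y\sum_{a<t_i\leq b}f(g_i,\ldots,g_{i+m-1})\,e(jn/p_i)\to0
$$
for all $0<a<b$, all integers $j\neq0$ and all continuous $f$ with $|f|\leq1$.

Fix $R\geq1$. Shifting the index $i$ by $r<R$ changes $\Sigma$ by $O(R/Y)$. Averaging over these shifts, we obtain
$$
|\Sigma|\leq\frac1Y\sum_{a<t_i\leq b}\left|\frac1R\sum_{r=0}^{R-1}f(g_{i+r},\ldots,g_{i+r+m-1})\,e\left(\frac{jn}{p_{i+r}}-\frac{jn}{p_i}\right)\right|+o(1).
$$
By \eqref{2.3} and the case already treated, with $m+R$ in place of $m$, it follows that
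$$
\limsup_{n\to\infty}|\Sigma|\leq\E\int_a^b\left|\frac1R\sum_{r=0}^{R-1}f(G_{r+1},\ldots,G_{r+m})\,e\left(-\frac{jS_r}{t^2}\right)\right|dt.
$$
We apply the Cauchy--Schwarz inequality, expand the square, and use the bound
$$
\int_a^be(ju/t^2)\,dt\ll_{a,b}\min\{1,|u|^{-1}\}.
$$
By stationarity, this gives
$$
\limsup_{n\to\infty}|\Sigma|^2\ll_{a,b}\frac1R+\frac1R\sum_{r=1}^{R-1}\E\min\{1,S_r^{-1}\}\ll R^{-1/2},
$$
where we used \eqref{2.2} with $K=r^{1/2}$. Since $R$ is arbitrary, the lemma follows.
\end{proof}

Let $h_m(n!)$ be the number of exponents that occur at least $m$ times, so that $h_1=h$. By Lemma \ref{lem2.1}, it is the number of $i$ with $\lfloor n/p_i\rfloor=\lfloor n/p_{i+m-1}\rfloor>\lfloor n/p_{i+m}\rfloor$, that is, with
$$
\frac n{p_i}-\frac n{p_{i+m-1}}\leq\left\{\frac n{p_i}\right\}<\frac n{p_i}-\frac n{p_{i+m}}.
$$
The indices with $t_i\leq a$ contribute at most $(a+o(1))Y$. Those with $t_i>b$ contribute at most $Y/b$, because they give distinct positive values of $\lfloor n/p_i\rfloor$. For the other indices we use \eqref{2.3} and Lemma \ref{lem2.2}. The limiting region has boundary of measure zero, so their contribution is
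$$
Y\int_a^b\E\Big(\min\{1,S_m/t^2\}-\min\{1,S_{m-1}/t^2\}\Big)dt+o(Y).
$$
Now let $a\to0$ and $b\to\infty$. As $\int_0^\infty\min\{1,S/t^2\}\,dt=2\sqrt S$, we get
\begin{equation}\label{2.4}
h_m(n!)=\Big(2\sqrt2\,\E\big(\sqrt{S_m}-\sqrt{S_{m-1}}\big)+o(1)\Big)\left(\frac n{\log n}\right)^{1/2}.
\end{equation}
The case $m=1$ is the first assertion of the theorem.

Finally, assume \eqref{1.4}. For $t$ uniform in $[0,x]$, the points $(p-t)/\log x$ converge in distribution to a Poisson process of intensity $1$. This is Gallagher's theorem \cite{Gal}. He treats the count in one interval, but the proof is the same for several disjoint intervals, since $\SSS$ has mean $1+o(1)$ on any box with sides of order $\log x$; see also \cite[Theorem 4.1]{Fr18}.

Let $f$ be continuous with compact support. Up to $o(1)$, the average in \eqref{1.3} is the expected sum, over the points of the process in $[0,1]$, of $f$ evaluated at the next $r$ gaps. These sums have bounded second moment by \eqref{2.1}, so we may pass to the limit. Hence \eqref{1.3} holds with independent standard exponential variables $G_r$. Then
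$$
\E\big(\sqrt{S_m}-\sqrt{S_{m-1}}\big)=\frac{\Gamma(m-1/2)}{2(m-1)!}=\frac{\sqrt\pi}{2}\binom{2m-2}{m-1}4^{1-m},
$$
and \eqref{2.4} gives the remaining assertions of Theorem \ref{th1.1}.

\section{Lower order terms}\label{sec3}

In this section we prove Theorem \ref{th1.2}. We begin with an outline. An interval $I_k$ of length $H$ lies near $t=(nH)^{1/2}$, where $\log t=\frac12\log n+\frac12\log H$. The logarithm of the probability that a random interval of this length near $t$ misses $\A$ is approximately
$$
-\frac{H}{\log t}-\frac{H(\log H+\gamma+\log2\pi-1)}{2\log^2t}.
$$
When this is expanded in powers of $1/\log n$, the two terms containing $H\log H$ cancel. This is why the second term in Theorem \ref{th1.2} has no factor $\log\log n$. We shall first replace $h_{\A}(n!)$ by an average over the positions of the intervals, and then evaluate that average.

Put $\wh_{\A}(n)=\sum_{a\in\A}\min\{1,nw_a\}$. The number $h_{\A}(n!)$ counts the $a\in\A$ with $\lfloor n/a\rfloor>\lfloor n/a'\rfloor$. This inequality holds whenever $nw_a\geq1$. If $nw_a<1$, its indicator equals
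$$
\lfloor n/a\rfloor-\lfloor n/a'\rfloor=nw_a-\{n/a\}+\{n/a'\}.
$$
The sum of $\{n/a'\}-\{n/a\}$ over all $a\in\A$ telescopes. Thus, for any infinite set $\A$,
\begin{equation}\label{3.1}
h_{\A}(n!)=\wh_{\A}(n)+\sum_{a\in\A:\ nw_a\geq1}\Big(\{n/a\}-\{n/a'\}\Big)+O(1).
\end{equation}

For the rest of this section, $\A$ satisfies \eqref{1.5} and $n$ is large. We set
$$
\ell=\tfrac12\log n,\qquad H_1=6\ell\log\ell,\qquad x_0=n^{1/2}\ell^{-3},\qquad x_1=(nH_1)^{1/2},
$$
and $\T=[x_0,n^{1/2}\ell^4]$. We write $O^*(U)$ for $O(U(\log\ell)^C)$.

\subsection{A random sieve}

Let
$$
z=\exp\big((\log\ell)^3\big),\qquad V=\prod_{p\leq z}\left(1-\frac1p\right)\asymp(\log\ell)^{-3}.
$$
For each $p\leq z$, choose a residue class modulo $p$ uniformly and independently, and let $\cS$ be the set of integers lying in none of these classes. For $t\in\T$, let $\cS_t$ be obtained by keeping each element of $\cS$ independently with probability
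$$
\theta=\frac1{V\log t}=O^*(\ell^{-1}).
$$
Let $\SSS_z$ denote the product $\SSS$ restricted to $p\leq z$. Then
\begin{equation}\label{3.2}
\P(\D\subseteq\cS)=V^{|\D|}\SSS_z(\D),\qquad \P(\D\subseteq\cS_t)=\frac{\SSS_z(\D)}{\log^{|\D|}t}.
\end{equation}
Suppose that $\D\subseteq[-\ell^{18},\ell^{18}]$ and $|\D|=k\leq\ell$. For $p>2\ell^{18}$ we have $|\D\bmod p|=k$, so the Euler factor at $p$ is at most $1$ and is $1+O(k^2/p^2)$. Hence
\begin{equation}\label{3.3}
\SSS_z(\D)\leq(C\log\ell)^k,\qquad\SSS(\D)=\SSS_z(\D)\big(1+O(k^2/z)\big).
\end{equation}

\begin{lem}\label{lem3.1}
Let $\D_0,\D_1\subseteq[-\ell^{18},\ell^{18}]$ be sets of integers with $|\D_0|\leq20\ell\log\ell$ and $|\D_1|\leq2$, and let
$$
\rho(t)=\P(\D_1\subseteq\cS_t,\ \D_0\cap\cS_t=\varnothing).
$$
Then $\rho'(t)\ll1/t$ on $\T$. For every interval $J\subseteq\T$ with right endpoint $x$,
$$
\#\{m\in J: m+\D_1\subseteq\A,\ (m+\D_0)\cap\A=\varnothing\}=\int_J\rho(t)\,dt+O(x\ell^{-50}).
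$$
\end{lem}

\begin{proof}
We may assume that $\D_0$ and $\D_1$ are disjoint. Then
$$
\rho(t)=\theta^{|\D_1|}\,\E\Big(\1(\D_1\subseteq\cS)(1-\theta)^{|\D_0\cap\cS|}\Big),
$$
so $|d\rho/d\theta|\leq|\D_0|+2$. Since $d\theta/dt=O^*(t^{-1}\ell^{-2})$, the first claim follows.

Let $K=\lceil(\log\ell)^{5/2}\rceil$. Define
\begin{align*}
N_k&=\sum_{\cE\subseteq\D_0,\ |\cE|=k}\#\{m\in J: m+(\D_1\cup\cE)\subseteq\A\},\\
N_k^*&=\sum_{\cE\subseteq\D_0,\ |\cE|=k}\int_J\P(\D_1\cup\cE\subseteq\cS_t)\,dt.
\end{align*}
By the Bonferroni inequalities, the count in the lemma is $\sum_{k<K}(-1)^kN_k+O(N_K)$, and the integral is $\sum_{k<K}(-1)^kN_k^*+O(N_K^*)$. From \eqref{3.2} and \eqref{3.3},
$$
N_k^*\leq x\,(C\log^2\ell)^k/k!\qquad(k\leq K).
$$
In particular, $N_K^*\leq xe^{-K}$. There are $\exp(O((\log\ell)^{7/2}))$ sets $\cE$ with $|\cE|\leq K$. We apply \eqref{1.5} to a translate of each $\D_1\cup\cE$, at both endpoints of $J$. Together with \eqref{3.3}, this gives
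$$
\sum_{k\leq K}|N_k-N_k^*|\ll x\exp\left(-\tfrac12(\log\ell)^4\right)+\frac{xK^2}{z}\exp(C\log^2\ell).
$$
All these errors are $O(x\ell^{-50})$.
\end{proof}

\subsection{Empty intervals}

For real $H\geq0$, put
$$
W(H)=\sum_{1\leq d<H}\SSS(d)(H-d)-\frac{H^2}2.
$$
Recall that $\SSS(d)=0$ for odd $d$, and $\SSS(d)=2C_2\prod_{p|d,\,p>2}\big(1+\frac1{p-2}\big)$ for even $d$, where $C_2=\prod_{p>2}(1-(p-1)^{-2})$. Expanding the product as a sum over divisors gives the standard estimate $\sum_{d<H}\SSS(d)=H+O(\log(H+2))$. So $W$ is continuous, and between consecutive integers
\begin{equation}\label{3.4}
W(H)\ll H\log(H+2),\qquad W'(H)\ll\log(H+2),\qquad W''(H)=-1.
\end{equation}

For integers $H\geq0$, let $Q(t,H)=\P(\cS_t\cap[1,H]=\varnothing)$. We extend $Q$ to real $H$ by linear interpolation. If $m$ is an integer and $t\in(m,m+1)$, the integers in $(t,t+H)$ are $m+1,\ldots,m+D$. Here $D=\lfloor H\rfloor+1$ on a set of $t$ of measure $\{H\}$, and $D=\lfloor H\rfloor$ otherwise. So, for $0<H\leq2H_1$ and $J$, $x$ as in Lemma \ref{lem3.1},
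\begin{equation}\label{3.5}
\int_J\1\big(\A\cap(t,t+H)=\varnothing\big)\,dt=\int_JQ(t,H)\,dt+O(x\ell^{-50}).
\end{equation}

We use two moment bounds for reduced residues. Let $P\geq1$ and $H\geq2$ be integers, and let $v=\phi(P)/P$. Let $\xi$ be the number of integers coprime to $P$ among $H$ consecutive integers, whose starting point is uniform modulo $P$. Then, with absolute implied constants,
\begin{equation}\label{3.6}
\E(\xi-vH)^4\ll vH+(vH)^2,\qquad\big|\E(\xi-vH)^3\big|\ll vH(\log H)^{O(1)}.
\end{equation}
The first bound is due to Montgomery and Vaughan \cite{MV}, and the second to Bloom and Kuperberg \cite[Theorem 1]{BK}.

\begin{lem}\label{lem3.2}
For $t\in\T$, $L=\log t$ and real $0<H\leq2H_1$,
$$
Q(t,H)=e^{-H/L}\left(1+\frac{W(H)}{L^2}\right)+O^*(H\ell^{-3}).
$$
\end{lem}

\begin{proof}
First let $H$ be a positive integer. Put $\xi=|\cS\cap[1,H]|$ and $M_k=\E(\xi-VH)^k$. Then $M_1=0$, and \eqref{3.2} and \eqref{3.3} give
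$$
M_2=VH+2V^2W(H)+O(\ell^{-5}).
$$
By \eqref{3.6} with $P=\prod_{p\leq z}p$, we have $M_3=O^*(H)$ and $M_4\ll H^2$. Both bounds are trivial if $H=1$.

Let $\beta=-\log(1-\theta)=\theta+\theta^2/2+O^*(\ell^{-3})$, so that $Q(t,H)=\E e^{-\beta\xi}$. The fourth derivative of $e^{-\beta u}$ is at most $\beta^4$ for $u\geq0$. Taylor's formula at $u=VH$ therefore gives
$$
Q(t,H)=e^{-\beta VH}\left(1+\frac{\beta^2M_2}2-\frac{\beta^3M_3}6\right)+O(\beta^4M_4).
$$
As $H=O^*(\ell)$, the terms with $M_3$ and $M_4$ are $O^*(H\ell^{-3})$. Since $\theta V=1/L$, we also have
\begin{align*}
e^{-\beta VH}&=e^{-H/L}\left(1-\tfrac12\theta^2VH+O^*(H\ell^{-3})\right),\\
1+\tfrac12\beta^2M_2&=1+\tfrac12\theta^2VH+W(H)/L^2+O^*(H\ell^{-3}).
\end{align*}
Multiplying these proves the lemma for integer $H$.

Let $\Phi(H)$ be the main term in the lemma. Then $\Phi(0)=1=Q(t,0)$. Between consecutive integers, \eqref{3.4} gives
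$$
\Phi''(H)=e^{-H/L}\left(\frac{W(H)}{L^4}-\frac{2W'(H)}{L^3}\right)=O^*(\ell^{-3}).
$$
Hence $\Phi$ differs from its linear interpolant by $O^*(\min\{1,H\}\ell^{-3})$, and the lemma follows for real $H$.
\end{proof}

In particular, $Q(t,H_1/2)=O^*(\ell^{-2})$ for $t\in\T$. Using \eqref{3.5} on dyadic intervals, and the trivial bound for $t>n^{1/2}\ell^4$, we obtain
\begin{equation}\label{3.7}
\int_{x_1}^\infty\1\big(\A\cap(t,t+H_1/2)=\varnothing\big)\frac{n\,dt}{t^2}=O^*(n^{1/2}\ell^{-5/2}).
\end{equation}

\subsection{Averaging over the positions of the intervals}

The next lemma is a quantitative counterpart of Lemma \ref{lem2.2}.

\begin{lem}\label{lem3.3}
We have $h_{\A}(n!)=\wh_{\A}(n)+O^*(n^{1/2}\ell^{-5/2})$.
\end{lem}

\begin{proof}
We estimate the sum in \eqref{3.1}. The terms with $a\leq x_0$ contribute $O(x_0)$. If $a>x_1$ and $nw_a\geq1$, then $a'-a\geq aa'/n\geq H_1$. In this case the first half of $[a,a']$ contributes at least $nw_a/2\geq1/2$ to the integral \eqref{3.7}. So there are $O^*(n^{1/2}\ell^{-5/2})$ such $a$.

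In the remaining terms we may replace $\{t\}$ by $\psi(t)=\{t\}-1/2$. We treat $\psi(n/a)$ and $\psi(n/a')$ separately, taking $m=a$ in the first case and $m=a'$ in the second. At the cost of $O(1)$, we may let $m$ run over $(x_0,x_1]$ in both cases. The condition $nw_a\geq1$ is equivalent to each of
$$
a'-a\geq\frac{a^2}{n-a}\qquad\text{and}\qquad a'-a\geq\frac{a'^2}{n+a'}.
$$
In each case, divide $(x_0,x_1]$ into $O(\ell\log\ell)$ intervals $J$ such that $D=\lceil m^2/(n\mp m)\rceil$ is constant on $J$, and $J\subseteq[x/2,x]$, where $x$ is the right endpoint of $J$. Note that $D\leq H_1+2$. Let $f(m)$ be the indicator of the event that $m\in\A$ and $m\pm1,\ldots,m\pm(D-1)\notin\A$, with the upper signs in the first case and the lower signs in the second. It suffices to prove that
\begin{equation}\label{3.8}
\sum_{m\in J}f(m)\psi(n/m)\ll x\ell^{-6},
\end{equation}
since the total of these bounds is $O(n^{1/2}\ell^{-4})$. By the inequalities of Koksma and Erd\H{o}s--Tur\'an, \eqref{3.8} follows if
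\begin{equation}\label{3.9}
\Sigma_j:=\sum_{m\in J}f(m)e(jn/m)\ll x\ell^{-7}\qquad(1\leq j\leq\ell^6).
\end{equation}

Let $R=\lfloor\ell^{16}\rfloor$. Van der Corput's inequality gives
$$
|\Sigma_j|^2\ll\frac{x^2}R+\frac xR\sum_{r=1}^{R-1}\left|\sum_{m\in J_r}f(m)f(m+r)e(\varphi_r(m))\right|,
$$
where $J_r=J\cap(J-r)$ and $\varphi_r(t)=jn/(t+r)-jn/t$. On $J_r$, the derivative $\varphi_r'$ is monotone and
$$
\frac r{xH_1}\ll\varphi_r'(t)\asymp\frac{jrn}{x^3}\ll\frac{\ell^{28}}x.
$$
The product $f(m)f(m+r)$ is the indicator of a pattern covered by Lemma \ref{lem3.1}. Let $\rho$ be its density. By partial summation, the inner sum equals
$$
\int_{J_r}\rho(t)e(\varphi_r(t))\,dt+O(x\ell^{-22}).
$$
Since $0\leq\rho\leq1$ and $\rho'(t)\ll1/t$, the first derivative test shows that this integral is $O(xH_1/r)$. Therefore
$$
|\Sigma_j|^2\ll x^2\left(\frac{H_1\log R}R+\ell^{-22}\right)\ll x^2\ell^{-14},
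$$
which proves \eqref{3.9}.
\end{proof}

\begin{lem}\label{lem3.4}
Let $E(H)=W(H)+\frac12H\log H$. Then
$$
\wh_{\A}(n)=\frac{n^{1/2}}2\int_0^\infty\left(1-e^{-H/\ell}\left(1+\frac{E(H)}{\ell^2}\right)\right)\frac{dH}{H^{3/2}}+O^*(n^{1/2}\ell^{-5/2}).
$$
\end{lem}

\begin{proof}
Let $\chi(t)=1$ if $t\geq n$ or if $\A$ meets $\big(t,t+t^2/(n-t)\big)$, and let $\chi(t)=0$ otherwise. For $a\leq t<a'$, we have $\chi(t)=1$ exactly when $n/t-n/a'<1$. Thus
$$
\min\{1,nw_a\}=\int_a^{a'}\chi(t)\frac{n\,dt}{t^2}.
$$
We sum this over $a\in\A$. The range $t\leq x_0$ contributes at most $x_0$. By \eqref{3.7}, the range $t>x_1$ contributes $n/x_1+O^*(n^{1/2}\ell^{-5/2})$.

Divide $[x_0,x_1]$ into intervals $J$ of length $\asymp x\ell^{-20}$, where $x$ is the right endpoint of $J$. On each of them, $t^2/(n-t)$ and $n/t^2$ are constant up to a factor $1+O(\ell^{-20})$. We apply \eqref{3.5} with $H$ equal to the least and to the greatest value of $t^2/(n-t)$ on $J$. Since $Q$ is $1$-Lipschitz in $H$, we get
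$$
\int_J\chi(t)\frac{n\,dt}{t^2}=\int_J\big(1-Q(t,t^2/n)+O(\ell^{-18})\big)\frac{n\,dt}{t^2}.
$$
These errors add up to $O(n^{1/2}\ell^{-15})$. The substitution $H=t^2/n$ now gives
\begin{equation}\label{3.10}
\wh_{\A}(n)=\frac{n^{1/2}}2\int_{\ell^{-6}}^{H_1}\Big(1-Q\big((nH)^{1/2},H\big)\Big)\frac{dH}{H^{3/2}}+\frac n{x_1}+O^*(n^{1/2}\ell^{-5/2}).
\end{equation}

For $t=(nH)^{1/2}$ in this range, $L=\log t=\ell+\frac12\log H$ satisfies
$$
\frac1L=\frac1\ell-\frac{\log H}{2\ell^2}+O^*(\ell^{-3}).
$$
So Lemma \ref{lem3.2} and \eqref{3.4} yield
$$
Q\big((nH)^{1/2},H\big)=e^{-H/\ell}\left(1+\frac{E(H)}{\ell^2}\right)+O^*(H\ell^{-3}).
$$
The error term contributes $O^*(n^{1/2}\ell^{-3}H_1^{1/2})=O^*(n^{1/2}\ell^{-5/2})$ to \eqref{3.10}. Finally, in the expression stated in the lemma, the range $H<\ell^{-6}$ contributes $O(n^{1/2}\ell^{-3})$ and the range $H>H_1$ contributes $n/x_1+O(n^{1/2}\ell^{-3})$.
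\end{proof}

\subsection{The explicit formula}

Let $F(s)=\sum_{d\geq1}\SSS(d)d^{-s}$. For $\Re s>1$,
\begin{equation}\label{3.11}
F(s)=2^{1-s}C_2\,\zeta(s)\prod_{p>2}\left(1+\frac{p^{-s}}{p-2}\right)=\frac{\zeta(s)\zeta(s+1)}{\zeta(2s+2)}P(s),
\end{equation}
where
$$
P(s)=\frac{4C_2}{2^{s+1}+1}\prod_{p>2}\left(1+\frac2{(p-2)(p^{s+1}+1)}\right).
$$
The function $P$ is analytic and bounded in each half-plane $\Re s\geq-1+\e$. The pole of $F$ at $s=1$ has residue $1$. Near $s=0$, write $F(s)=\zeta(s)\zeta(s+1)U(s)$, where
$$
U(s)=2C_2\big(2^{-s}-2^{-2s-1}\big)\prod_{p>2}\left(1+\frac{2p^{-s}-p^{-2s}}{p(p-2)}\right).
$$
Then $U(0)=1$, and $U'(0)=0$ because every factor has derivative zero at $s=0$. Hence
$$
\frac{F(s)}{s(s+1)}=-\frac{1+Bs+O(|s|^2)}{2s^2},\qquad B=\gamma+\log2\pi-1.
$$
We move the contour in the formula
$$
\sum_{1\leq d<H}\SSS(d)(H-d)=\frac1{2\pi i}\int_{(2)}\frac{F(s)H^{s+1}}{s(s+1)}\,ds
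$$
to $\Re s=-1/4$. This is allowed because $F(s)\ll|\Im s|^{7/8+\e}$ for $\Re s\geq-1/4$ and $|\Im s|\geq1$, by the convexity bound for $\zeta$. For all $H>0$, we obtain
\begin{equation}\label{3.12}
E(H)=-\frac{BH}2+\frac1{2\pi i}\int_{(-1/4)}\frac{F(s)H^{s+1}}{s(s+1)}\,ds.
\end{equation}

Now insert \eqref{3.12} into Lemma \ref{lem3.4}. We have
$$
\int_0^\infty(1-e^{-H/\ell})\frac{dH}{H^{3/2}}=2\left(\frac\pi\ell\right)^{1/2},\qquad\int_0^\infty e^{-H/\ell}H^{s-1/2}\,dH=\Gamma(s+\tfrac12)\,\ell^{s+1/2},
$$
the second for $\Re s>-1/2$. Together with Lemma \ref{lem3.3}, this gives
\begin{equation}\label{3.13}
h_{\A}(n!)=\left(\frac{\pi n}\ell\right)^{1/2}\left(1+\frac B{4\ell}+\frac{Z(2\ell)}{(2\ell)^{3/2}}+O^*(\ell^{-2})\right),
\end{equation}
where
\begin{equation}\label{3.14}
Z(y)=\frac1{2\pi i}\int_{(-1/4)}M(s)\,y^{s+1/2}\,ds,\qquad M(s)=-\frac{F(s)\,\Gamma(s+1/2)}{2^s\sqrt\pi\,s(s+1)}.
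\end{equation}
Since $2\ell=\log n$, this is the formula in Theorem \ref{th1.2}.

It remains to estimate $Z$. By \eqref{3.11}, $F$ vanishes at $s=-1/2$, and this cancels the pole of $\Gamma(s+1/2)$. As $\zeta(1+it)\neq0$ and $1/\zeta(1+it)\ll\log(|t|+2)$, we may move the contour in \eqref{3.14} to $\Re s=-1/2$. The Riemann--Lebesgue lemma then gives $Z(y)=o(1)$. On the Riemann Hypothesis we may move it to $\Re s=-3/4+\e$, which gives $Z(y)\ll_\e y^{-1/4+\e}$.

For the lower bound, let $\varrho=1/2+14.13\ldots i$ be the lowest zero of $\zeta$ in the upper half-plane, and let $s_0=\varrho/2-1$. Then $\zeta(s_0)\zeta(s_0+1)\neq0$. Also $P(s_0)\neq0$, since the factor at $p$ can vanish on $\Re s=-3/4$ only if $p^3=(p-2)^4$. So $M$ has a pole at $s_0$. By Mellin inversion,
$$
M(s)=\int_0^\infty Z(y)\,y^{-s-3/2}\,dy\qquad(-1/2<\Re s<0),
$$
and the part of the integral over $(0,1)$ is analytic for $\Re s<0$. If $Z(y)=o(y^{-1/4})$, this formula would extend to $-3/4<\Re s<0$ and give $M(s_0+\delta)=o(1/\delta)$ as $\delta\to0^+$. This contradicts the existence of the pole. The proof of Theorem \ref{th1.2} is complete.

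\section{Proof of Theorem \ref{th1.3}}\label{sec4}

In this section $\A$ is the set of primes, and no hypothesis is made. We need the following consequence of the large sieve.

\begin{lem}\label{lem4.1}
Let $N\geq2$, and let $\mathcal M$ be a set of integers in $[2,2N]$ whose reciprocals are at least $1/N$ apart. Then
$$
\sum_{n\leq N}\left|\sum_{m\in\mathcal M}\left(\left\{\frac nm\right\}-\frac12+\frac1{2m}\right)\right|^2\ll N|\mathcal M|\log^2N.
$$
\end{lem}

\begin{proof}
The summand has a finite Fourier expansion $\sum_{0<|j|\leq m/2}c_m(j)e(jn/m)$ with $c_m(j)\ll1/|j|$. For fixed $j$, the points $j/m$ with $m\in\mathcal M$ and $m\geq2|j|$ are at least $1/N$ apart modulo $1$. The dual form of the large sieve inequality gives
$$
\sum_{n\leq N}\Bigg|\sum_{m\in\mathcal M,\ m\geq2|j|}c_m(j)e(jn/m)\Bigg|^2\ll\frac{N|\mathcal M|}{j^2}.
$$
The lemma follows by summing over $0<|j|\leq N$ with Minkowski's inequality.
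\end{proof}

Let $\B=\{p: Nw_p\geq1\}$. Since $\sum_{p>y}w_p\leq1/y$, the choice $y=(N\log N)^{1/2}$ gives
$$
|\B|\leq\pi(y)+N/y\ll(N/\log N)^{1/2}.
$$
If $p<q$ lie in $\B$, then $1/p-1/q\geq w_p$ and $1/p'-1/q'\geq w_q$. Also $p\leq N$ and $p'\leq2N$ for $p\in\B$. So, for any $\B_0\subseteq\B$, Lemma \ref{lem4.1} applies both to $\B_0$ and to $\{p':p\in\B_0\}$. As $\sum_pw_p=1/2$, we obtain
\begin{equation}\label{4.1}
\sum_{n\leq N}\Bigg|\sum_{p\in\B_0}\Big(\{n/p\}-\{n/p'\}\Big)\Bigg|^2\ll N|\B_0|\log^2N.
\end{equation}

Order $\B$ by decreasing $w_p$. For each $k$, divide it into consecutive blocks of $2^k$ elements. For $n\leq N$, the set $\{p: nw_p\geq1\}$ is an initial segment of $\B$, and hence a disjoint union of $O(\log N)$ blocks. By the Cauchy--Schwarz inequality, the square of the sum in \eqref{3.1} is at most $O(\log N)$ times the sum of the corresponding squares over all blocks. The sizes of all the blocks add up to $O(|\B|\log N)$. Thus \eqref{4.1} bounds the left side of \eqref{1.6} by $O(N|\B|\log^4N)$, which proves \eqref{1.6}.

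It follows from \eqref{1.6} that $|h(n!)-\wh(n)|\leq n^{1/2}/\log n$ outside a set with $O(N^{1/2}\log^6N)$ elements up to $N$. The function $\wh(y)$ is defined and non-decreasing for real $y>0$, and the ratio of consecutive elements of a set of density $1$ tends to $1$. Hence (i) implies
\begin{equation}\label{4.2}
\wh(y)\sim c(y/\log y)^{1/2}\qquad(y\to\infty).
\end{equation}
In turn, \eqref{4.2} implies (ii), and (ii) implies (i).

Let $A(y)=\#\{p: w_p\geq1/y\}$ be the counting function in (iii). Then
$$
\wh(y)=y\int_y^\infty\frac{A(t)}{t^2}\,dt,
$$
so (iii) implies \eqref{4.2}. Conversely, since $A$ is non-decreasing, for every $\kappa>1$ we have
$$
A(y)\leq\frac{\kappa\wh(y)-\wh(\kappa y)}{\kappa-1}\leq A(\kappa y).
$$
Under \eqref{4.2}, the middle expression is asymptotic to $c\,(1+\kappa^{-1/2})^{-1}(y/\log y)^{1/2}$. Letting $\kappa\to1$, we obtain (iii).

Finally, (iii) and partial summation give
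$$
\sum_{p:\ w_p\geq x^{-2}}w_p^{1/2}\sim\frac c2(2\log x)^{1/2}.
$$
This sum differs from $\sum_{p\leq x}w_p^{1/2}$ by $O(1)$. Indeed, the primes $p\leq x$ with $w_p<x^{-2}$ contribute at most $1$, and the primes $p>x$ with $w_p\geq x^{-2}$ contribute at most $x\sum_{p>x}w_p\leq1$. Since $w_p\sim(p'-p)/p^2$, the last assertion of Theorem \ref{th1.3} follows.

\end{document}
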